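\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Coarsening in the symmetric inclusion process:\\ the limit dynamics for general rates and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the motion and interaction of condensates in the symmetric inclusion process with $N$ particles and diffusion rate $m_N\to0$, on the time scale $1/m_N$. The result holds on every finite graph, for all symmetric rates, site weights and initial conditions, and with no relation between $m_N$ and $N$. After an initial layer, moments converge uniformly in time at the optimal rate $m_N+N^{-2}$. The limit is not the jump diffusion stated by Grosskinsky, Redig and Vafayi for rates in $\{0,1\}$ and $Nm_N\to\infty$. It has no diffusive part, and condensates at distance two exchange mass by infinitely many jumps of Cauchy type. We compute its generator, which for uniform rates involves the square root of a Wright-Fisher operator. We also prove convergence on infinite graphs of bounded degree at positive density, and obtain the growth law of the condensates on $\Z^d$.
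\end{abstract}

\section{Introduction}

In the inclusion process \cite{gkr,gkrv}, particles diffuse at a rate $m$ and also jump onto neighbouring particles at a rate of order one. For small $m$ the second mechanism dominates and the mass gathers in piles, called condensates. The dynamics of these piles was first studied by Grosskinsky, Redig and Vafayi \cite{grv}. Their main theorem concerns $N$ particles on a finite graph with jump rates in $\{0,1\}$, in the regime $m_N\to0$, $Nm_N\to\infty$. It states that on the time scale $1/m_N$ the condensates jump, merge, and exchange mass across empty sites according to a Wright-Fisher diffusion.

In this paper we find the limit for all symmetric rates and all sequences $m_N\to0$, with a sharp error bound, and we extend the convergence to infinite graphs. In doing so we also correct the theorem of \cite{grv}. Condensates do jump and merge, and they never split, but the exchange of mass is not diffusive. When an empty site between two condensates receives a little mass, it reaches height $\delta$ at a rate of order $1/\delta$, and then shifts a mass of order $\delta$ from one condensate to the other. The result is a jump process of Cauchy type. The discrepancy can be checked on three sites with three explicit polynomials.

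Most later work concerns a single condensate. Its metastable motion is known for reversible rates \cite{bdg,kim}, for a large class of non-reversible rates \cite{ks}, and on infinite graphs when $m_NN\log N\to0$ \cite{klee}. Kim and Landim \cite{kl} start from finitely many condensates on a growing one-dimensional torus, assume $m_NN^3\log N\to0$, and obtain coalescing Brownian motions. They list the possible exchanges between nearby condensates, but on their time scale the duration of these is negligible and their law is not needed. Closest to our proof is the work of Kim and Sau \cite{ksau}, who study the slow-fast limit $m\to0$ for a fixed number of particles.

From \cite{grv} we take the splitting into a slow drift and a fast diffusion, and the description of the limit by harmonic projection, which goes back to \cite{kurtz}. We replace the Taylor expansion used there by an exact identity, which is a form of the known duality and consistency of the model \cite{gkrv,rs,cgr}. Polynomial martingales of the fast diffusion were found by Itoh, Mallows and Shepp \cite{ims}, see also \cite{mano}. The mechanism by which a fast diffusion and a slow drift produce Cauchy-type jumps is known from infinite rate mutually catalytic branching \cite{km}.

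Section \ref{sec:res} contains the definitions and results. In Section \ref{sec:first} we reduce the problem to finite dimensions and treat three sites. Convergence on finite graphs is proved in Section \ref{sec:gen}, the generator is computed in Section \ref{sec:A}, and Section \ref{sec:inf} deals with infinite graphs.

\section{Definitions and main results}\label{sec:res}

\subsection{The model and its slow and fast parts}

Let $S$ be a finite set with at least two elements, and let $p(i,j)=p(j,i)\ge0$ be irreducible rates with $p(i,i)=0$. We write $i\sim j$ if $p(i,j)>0$. We also allow site weights $w_j>0$ as in \cite{ksau,klee}; the model of \cite{grv} has $w\equiv1$. In the inclusion process $\eta(t)$, a particle moves from $i$ to $j$ at rate
\[
p(i,j)\,\eta_i\Big(\frac m2w_j+\eta_j\Big),
\]
and the resulting configuration is denoted by $\eta^{ij}$. After speeding up time by $\theta=2/m$, which is the choice $\alpha=2$ in \cite{grv}, the generator is $\cF+\theta\cI$, with free and inclusion parts
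\[
\cF g(\eta)=\sum_{i,j}p(i,j)w_j\eta_i\big(g(\eta^{ij})-g(\eta)\big),\qquad
\cI g(\eta)=\sum_{i,j}p(i,j)\eta_i\eta_j\big(g(\eta^{ij})-g(\eta)\big).
\]
Let $\Omega_k$ be the set of configurations with $k$ particles. We take $N$ particles and $m=m_N\in(0,1]$, and assume only that $m_N\to0$. The process
\[
x^N(t)=\eta(\theta_Nt)/N,\qquad\theta_N=2/m_N,
\]
lives in the simplex $E=\{x\in\R_+^S:\sum_ix_i=1\}$. We call its generator $\cL_N$.

With $\partial_{ij}=\partial_i-\partial_j$, define on $\R_+^S$ the operators
\[
L=-\sum_{i,j}p(i,j)w_jx_i\,\partial_{ij},\qquad
L'=\frac12\sum_{i,j}p(i,j)x_ix_j\,\partial_{ij}^2,\qquad L_N=L+\theta_NL'.
\]
The diffusion with generator $L'$ has bounded martingales as coordinates, so it converges. Let $\nu_x$ be the law of its limit when started from $x$, and put $Pf(x)=\int f\,d\nu_x$. The absorbing set is
\[
\cA=\{x\in\R_+^S:x_ix_j=0\text{ whenever }i\sim j\}.
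\]
We write $\cA_1=\cA\cap E$, and $\cC=\{e_i:i\in S\}$ for the corners of $E$. The occupied sites of $x\in\cA$ are its condensates. We will see that $P$ maps polynomials to polynomials.

\subsection{Main results}

To describe convergence of paths, let $V(x)=\sum_{i,j}p(i,j)x_ix_j$, which vanishes exactly on $\cA$. For $\delta_N>0$ put
\begin{equation}\label{trace}
\ell_N(s)=\int_0^s\one\{V(x^N(u))\le\delta_N\}\,du,\qquad\gamma_N(t)=\inf\{s:\ell_N(s)>t\}.
\end{equation}
Then $y^N(t)=x^N(\gamma_N(t))$ is the trace of $x^N$ on $\{V\le\delta_N\}$.

\begin{theorem}\label{thm:conv}
There is a Feller process $(x(t):t\ge0)$ on $\cA_1$, whose generator has the polynomials as a core and acts on them by $Af=LPf$, with the following properties.
\begin{enumerate}
\item For every polynomial $f$ there are $C,c>0$, depending only on $f,p,w$, such that for all $N$, all $x\in\Omega_N/N$ and all $t\ge0$,
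\begin{equation}\label{rate}
\big|\E_xf(x^N(t))-\E_{\nu_x}f(x(t))\big|\le C\big(m_N+N^{-2}+e^{-ct/m_N}\big).
\end{equation}
In general neither $m_N$ nor $N^{-2}$ can be replaced by a term of smaller order.
\item Let $x^N(0)\to x^0$ in distribution, and let $x(0)$ have law $\E[\nu_{x^0}]$. Then $x^N$ converges to $x$ in finite-dimensional distributions at positive times, and in distribution in $L^1([0,T],E)$ for every $T$.
\item If moreover $\delta_N\to0$ and $m_N/\delta_N\to0$, then $\E[\gamma_N(t)-t]\to0$ for every $t$, and $y^N$ converges to $x$ weakly in the Skorokhod space $D([0,\infty),E)$.
\item The number of condensates of $x(t)$ never increases, and the hitting time of $\cC$ has an exponential tail, uniformly in $x(0)$. On $\cC$ the process is the random walk with rates $p(i,j)w_j$.
\end{enumerate}
\end{theorem}

We next describe $A$. For $x\in\cA$ and $j\in S$ let $I_j=\{i\sim j:x_i>0\}$. We call $j$ \emph{active} if $I_j\neq\emptyset$. In that case $x_j=0$, and we put
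\[
z_j=\sum_{i\in I_j}x_i,\qquad r_j=\frac1{z_j}\sum_{i\in I_j}p(i,j)x_i,\qquad M_jx=x+\sum_{i\in I_j}x_i(e_j-e_i).
\]
Thus $M_j$ merges all neighbouring condensates at $j$. Let $Y_i$, $i\in I_j$, be independent Feller diffusions with generators $p(i,j)\,y\,\partial_y^2$ and $Y_i(0)=x_i$. We regard $Y$ as a configuration by setting $Y_l=x_l$ for $l\notin I_j$. For $h>0$ define
\[
\sigma_h=\inf\Big\{s:\sum_{i\in I_j}Y_i(s)=z_j+h\Big\},\qquad
\mu_{j,h}=\Pr\big(\sigma_h<\infty,\ Y(\sigma_h)\in\cdot\,\big).
\]
Finally, for $I\subset S$ let $\Delta_I=\frac12\sum_{i,l\in I}x_ix_l\partial_{il}^2$ be the neutral Wright-Fisher operator on $I$.

\begin{theorem}\label{thm:gen}
Let $x\in\cA$.
\begin{enumerate}
\item For every active $j$, the measures $h^{-1}\mu_{j,h}$ converge as $h\searrow0$, on bounded continuous functions vanishing near $x$, to a measure $\Lambda_j(x,\cdot)$ on $\cA\setminus\{x\}$. For polynomials $f$ we have $LPf(x)=\sum_{j\ \mathrm{active}}w_jA_jf(x)$, where
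\begin{align}\label{gen}
A_jf(x)={}&r_j\big(f(M_jx)-f(x)\big)+\sum_{i\in I_j}\big(r_j-p(i,j)\big)x_i\,\partial_if(x)\nonumber\\
&+r_jz_j\int\big(f(y)-f(x)-\nabla f(x)\cdot(y-x)\big)\Lambda_j(x,dy).
\end{align}
\item For all $\delta>0$,
\begin{equation}\label{small}
\int\big(|y-x|^2\wedge\delta^2\big)\Lambda_j(x,dy)\le|I_j|^{1/2}\,\delta.
\end{equation}
If $|I_j|=1$ then $\Lambda_j=0$. If $|I_j|\ge2$ then $\Lambda_j(x,\{|y-x|\ge\delta\})$ is of exact order $1/\delta$ as $\delta\searrow0$.
\item If $p(i,j)$ is the same for all $i\in I_j$, in particular if $p$ takes values in $\{0,1\}$, then
\begin{equation}\label{sqrt}
A_jf(x)=r_j\Big[f(M_jx)-f(x)+\Big(\tfrac12-\sqrt{\tfrac14-\Delta_{I_j}}\Big)f(x)\Big].
\end{equation}
Here the square root is defined by subordination:
\[
\Big(\tfrac12-\sqrt{\tfrac14-\Delta}\Big)f=\int_0^\infty\big(e^{t\Delta}f-f\big)\rho(t)\,dt,\qquad\rho(t)=\frac{e^{-t/4}}{2\sqrt\pi\,t^{3/2}}.
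\]
\end{enumerate}
\end{theorem}

Now let $S$ be a countably infinite connected graph of bounded degree, with $p$ and $w$ bounded. We start from a random finite configuration with an arbitrary number of particles, and again put $x^N(t)=\eta(\theta_Nt)/N$, so that $N$ is now the scale of the occupation numbers. With multi-index notation, assume that for some $K\geq1$
\begin{equation}\label{mom}
\E\big[x^N(0)^\xi\big]\le K^k\,\xi!\qquad\text{for all }N,k\text{ and }\xi\in\Omega_k.
\end{equation}
This covers bounded profiles, and independent Poisson variables with mean of order $N$, on regions that grow at any speed.

\begin{theorem}\label{thm:inf}
Assume \eqref{mom}, $m_N\to0$, and $x^N(0)\to x^0$ in distribution in the product topology. Then the finite-dimensional distributions of $x^N$ at positive times converge to those of a Markov process $(x(t):t>0)$ on $\cA$, whose law depends only on the law of $x^0$. For every polynomial $f$ in finitely many coordinates and every $s>0$, the process $f(x(t))-\int_s^tAf(x(u))\,du$, $t\ge s$, is a martingale, where $A=\sum_jw_jA_j$ is given by \eqref{gen}.
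\end{theorem}

\begin{corollary}\label{cor}
Let $S=\Z^d$ with nearest neighbour rates $1$, $w\equiv1$ and $x^0\equiv1$. Then the size-biased mean mass $\E[x_0(t)^2]/\E[x_0(t)]$ of a condensate is of exact order $\sqrt t$ for $d=1$, $t/\log t$ for $d=2$, and $t$ for $d\ge3$, as $t\to\infty$.
\end{corollary}

\subsection{Discussion}

We refer to the arXiv version of \cite{grv}. For $p\in\{0,1\}$ and $w\equiv1$, Theorem 2.2 there has a multiple of $\Delta_{I_j}$ in place of the square root in \eqref{sqrt}, and a merging rate $z_j$ in place of $1$. Proposition \ref{prop:three} shows that no choice of constants repairs this. In Section 5.2 of \cite{grv}, Taylor terms of order three and higher are discarded as $o(h)$, whereas by Theorem \ref{thm:gen} they are in general of order $h$. The random walk found there for a single condensate is confirmed by our results.

Passing to the trace in Theorem \ref{thm:conv} cannot simply be omitted. The jumps of $x^N$ have size $\sqrt2/N$, so any limit of $x^N$ itself in the usual Skorokhod topology would be continuous, and $x$ is not.

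All our statements concern the macroscopic mass $\eta/N$. Unlike \cite{bdg,klee}, we do not claim that the sites next to a condensate are exactly empty. Indeed we allow $m_N\log N\to\infty$, where this fails even in equilibrium. We do not treat asymmetric $p$.

\section{An exact comparison and the case of three sites}\label{sec:first}

The set $S$ is finite until Section \ref{sec:inf}. We write $C,c$ for positive constants that do not depend on $N$, $m_N$ or $t$.

\subsection{Comparison with the diffusion}

Let $\cP_k$ be the space of polynomials of degree at most $k$. Each of them can be written uniquely as
\[
\hat g(x)=\sum_\xi g(\xi)\frac{x^\xi}{\xi!},
\]
with $g$ a function on $\Omega_0\cup\dots\cup\Omega_k$. We use the norm $\|\hat g\|=\max|g|$. Define an invertible linear map on $\cP_k$ by
\[
\Phi_Nx^\xi=\prod_i\prod_{a=0}^{\xi_i-1}\Big(x_i-\frac aN\Big).
\]

\begin{lemma}\label{lem:int}
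We have $L\hat g=\widehat{\cF g}$ and $L'\hat g=\widehat{\cI g}$. In particular $e^{tL_N}$ is a contraction on $\cP_k$. Moreover $\cL_N\Phi_N=\Phi_NL_N$ on polynomials, so that
\begin{equation}\label{exact}
\E_xf(x^N(t))=\Phi_Ne^{tL_N}\Phi_N^{-1}f(x).
\end{equation}
\end{lemma}

\begin{proof}
For $i\ne j$, the coefficient of $x^\xi/\xi!$ in $-x_i\partial_{ij}\hat g$ is $\xi_i(g(\xi^{ij})-g(\xi))$. In $x_ix_j\partial_{ij}^2\hat g$ it is $\xi_i\xi_j(g(\xi^{ij})+g(\xi^{ji})-2g(\xi))$. Summing, and using the symmetry of $p$, gives the first claim.

For a polynomial $F$ on $\Z_+^S$ let $\Pi F(x)=e^{-\sum_ix_i}\sum_\eta F(\eta)x^\eta/\eta!$. Since $L$ and $L'$ commute with multiplication by functions of $\sum_ix_i$, the first claim gives $\Pi\cF=L\Pi$ and $\Pi\cI=L'\Pi$. The Poisson average $\Pi$ maps falling factorials to monomials, so $\Pi^{-1}=\Phi_1$ and $(\cF+\theta_N\cI)\Phi_1=\Phi_1L_N$. Finally, $L_N$ preserves homogeneous polynomials of degree $k$, and for these $\Phi_Nf(\eta/N)=N^{-k}\Phi_1f(\eta)$.
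\end{proof}

\subsection{The slow-fast limit on polynomials}

Under $\cI$ the set of occupied sites cannot grow, and of two adjacent occupied sites one can always be emptied. So this finite chain is absorbed in $\Omega_k\cap\cA$. Let $\cH(\xi,\cdot)$ be the law of the absorption point. By Lemma \ref{lem:int},
\begin{equation}\label{fast}
P\hat g=\widehat{\cH g},\qquad\|e^{tL'}-P\|\le Ce^{-ct}\quad\text{on }\cP_k.
\end{equation}
Hence $P^2=P$ and $L'P=0$. We have $\cH g=g$ on $\cA$, and $x^\xi$ vanishes on $\cA$ when $\xi\notin\cA$. Therefore $Pf=f$ on $\cA$. Also $P(x_ix_j)=0$ for $i\sim j$, so $\nu_x(\cA)=1$, and $Pf=0$ whenever $f$ vanishes on $\cA$.

Define $T_t=e^{tPL}P$. On coefficients this is $\cH e^{t\cF\cH}$. It describes an instantaneous absorption followed by the \emph{reduced chain} on $\Omega_k\cap\cA$, in which each free jump is followed at once by absorption under $\cI$. This chain appears in \cite{ksau}. We need bounds on it that are uniform in $k$.

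\begin{lemma}\label{lem:chain}
In the reduced chain the number of occupied sites never increases. The time to reach a single occupied site exceeds $t$ with probability at most $Ce^{-ct}$, uniformly in $k$ and in the initial state. The chain has only one recurrent class.
\end{lemma}

\begin{proof}
In state $\xi$, free jumps to an active site $j$ occur at total rate $w_jr_jz_j$. After such a jump only the $z_j$ particles on $I_j\cup\{j\}$ move, until $j$ holds all or none of them. The occupation of $j$ is a martingale started from $1$, so the first outcome has probability $1/z_j$. Thus the merger $\xi\to M_j\xi$ has rate $w_jr_j$, which lies between two positive constants depending only on $p,w$. All other transitions keep or shrink the set of occupied sites. This proves the first claim.

If there are two or more piles, at most $|S|$ successive mergers along a shortest path between two of them reduce their number. Until the number drops, only mergers change the occupied set, and their total rate is bounded. So the number drops within unit time with probability at least $c$, which gives the second claim. The third follows because a single pile can move along every edge.
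\end{proof}

\begin{lemma}\label{lem:sf}
For $f\in\cP_k$ and all $t\ge0$ we have $\|e^{tL_N}f-T_tf\|\le C(m_N+e^{-ct/m_N})$.
\end{lemma}

\begin{proof}
We may take $f$ homogeneous of degree $k$. Put $u(t)=T_tf$, so that $L'u=0$ and $\dot u=PLu$. By Lemma \ref{lem:chain}, $u(t)$ converges exponentially fast to a multiple of $(\sum_ix_i)^k$, which is annihilated by $L$. Hence $\|Lu(t)\|\le Ce^{-ct}$.

The operator $J=\int_0^\infty(e^{sL'}-P)\,ds$ satisfies $L'J=P-\mathrm{Id}$. For $v=u+\theta_N^{-1}JLu$ this gives
\[
\dot v-L_Nv=\theta_N^{-1}(JLP-LJ)Lu.
\]
By Duhamel's formula and contractivity, $\|e^{tL_N}v(0)-v(t)\|\le C/\theta_N$ for all $t$. Therefore $\|e^{tL_N}Pf-T_tf\|\le C/\theta_N$.

For the remaining part let $b(t)=e^{\theta_NtL'}(f-Pf)$, whose norm is at most $Ce^{-c\theta_Nt}$ by \eqref{fast}. Then
\[
e^{tL_N}(f-Pf)=b(t)+\int_0^te^{(t-s)L_N}Lb(s)\,ds
\]
has norm at most $Ce^{-c\theta_Nt}+C/\theta_N$.
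\end{proof}

\subsection{The three site case}

We will use the classical polar decomposition of Feller diffusions, see e.g.\ \cite{wy}. For $I\subset S$, in the coordinates $s=\sum_{i\in I}x_i$ and $u_i=x_i/s$,
\begin{equation}\label{polar}
s\sum_{i\in I}x_i\partial_i^2=s^2\partial_s^2+\Delta_I,
\end{equation}
and $\Delta_I$ acts on $u$ only. This follows by expanding $\partial_{il}^2$, since $s^2\partial_s^2=\sum_{i,l\in I}x_ix_l\partial_i\partial_l$.

Take $S=\{1,2,3\}$, $p(1,2)=p(2,3)=1$, $p(1,3)=0$ and $w\equiv1$. The polynomials
\[
Q_2=x_1x_3,\qquad Q_3=x_1x_3(x_1-x_3),\qquad Q_4=x_1x_3(x_1^2-3x_1x_3+x_3^2)
\]
belong to the family of invariants in \cite{ims}.

\begin{proposition}\label{prop:three}
We have $T_tQ_n=e^{-nt}Q_n$ for $n=2,3,4$. Consequently, if $x^N(0)\to(\frac13,0,\frac23)$, the one-dimensional distributions of $x^N$ do not converge to those of any process that stays in $\cC$ once it is there, and has generator
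\[
a\big(f(e_2)-f(x)\big)+b\,x_1x_3\,\partial_{13}^2f(x)
\]
on the open segment between $e_1$ and $e_3$, with constants $a,b\ge0$. In particular Theorem 2.2 of \cite{grv} does not hold as stated.
\end{proposition}

\begin{proof}
One checks that $(x_1\partial_1^2+x_3\partial_3^2)Q_n=0$. Hence $L'Q_n=0$ and $PQ_n=Q_n$. Moreover
\[
LQ_n=-nQ_n+x_2(\partial_1+\partial_3)Q_n,
\]
and the last term vanishes on $\cA$. So $PLQ_n=-nQ_n$, which is the first claim. By \eqref{exact} and Lemma \ref{lem:sf}, $\E Q_n(x^N(t))\to e^{-nt}Q_n(\frac13,0,\frac23)\ne0$ for $t>0$.

By \eqref{polar}, $x_1x_3\partial_{13}^2Q_n=-n(n-1)Q_n$, and $Q_n$ vanishes on $\cC$. For a process as in the statement, the mean of $Q_n$ therefore decays at rate $a+bn(n-1)$. The equations $a+2b=2$, $a+6b=3$, $a+12b=4$ have no solution.
\end{proof}

\section{The general finite case}\label{sec:gen}

In this section we prove Theorem \ref{thm:conv}.

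\subsection{The limit process and the error bound}

Formula \eqref{exact} immediately gives an error of order $1/N$ between $x^N$ and the diffusion. The improvement to $N^{-2}$ comes from the $SU(1,1)$ symmetry of the model \cite{gkrv}.

\begin{lemma}\label{lem:sym}
On $\cP_k$, uniformly in $t\geq0$, we have $\|\Phi_Ne^{tL_N}\Phi_N^{-1}-e^{tL_N}\|\le C(m_N/N+N^{-2})$.
\end{lemma}

\begin{proof}
Put $\epsilon=1/\theta_N$, $K_i=x_i\partial_i^2+\epsilon w_i\partial_i$ and
\[
B_{ij}=x_ix_j\partial_{ij}^2+\epsilon(w_ix_j-w_jx_i)\partial_{ij}.
\]
Then $L_N=\frac12\theta_N\sum_{i,j}p(i,j)B_{ij}$. In the coordinates $s=x_i+x_j$, $u=x_i/s$, the operator $B_{ij}$ acts on $u$ only, and \eqref{polar} gives
\[
K_i+K_j=s\partial_s^2+\epsilon(w_i+w_j)\partial_s+s^{-1}B_{ij}.
\]
So $B_{ij}$ commutes with $K_i+K_j$, and trivially with every other $K_l$. Hence $L_N$ commutes with $\sum_iK_i$. Expanding the definition of $\Phi_N$ yields
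\[
\Phi_N^{\pm1}=\mathrm{Id}\mp\frac1{2N}\sum_iK_i+O(m_N/N+N^{-2}).
\]
The first order terms cancel in $\Phi_Ne^{tL_N}\Phi_N^{-1}$, and $e^{tL_N}$ is a contraction.
\end{proof}

Together with \eqref{exact} and Lemma \ref{lem:sf} this shows
\begin{equation}\label{rate2}
|\E_xf(x^N(t))-T_tf(x)|\le C\big(m_N+N^{-2}+e^{-ct/m_N}\big).
\end{equation}
If $f\ge0$ on $\cA_1$ then $Pf\ge0$ on $E$, and \eqref{rate2} gives $T_tf=T_tPf\ge0$ on $E$. Since $T_t1=1$, it follows that $\sup_E|T_tf|\le\sup_{\cA_1}|f|$. Thus $T_t$ is well defined on restrictions of polynomials to $\cA_1$ and extends to a Feller semigroup on $C(\cA_1)$. The polynomials are dense and invariant, hence a core, and on them the generator is $PLPf$, which equals $LPf$ on $\cA_1$. Let $x(t)$ be the associated process. Because $T_t=PT_t$, we have $T_tf(x)=\E_{\nu_x}f(x(t))$ for $x\in E$. So \eqref{rate2} is \eqref{rate}. The Markov property and induction then give the convergence of finite-dimensional distributions.

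It remains to show that \eqref{rate} is sharp. The stationary law of $\eta$ is Dirichlet-multinomial with parameters $mw_i/2$. Under it, with $W=\sum_lw_l$,
\[
\E[x_ix_j]=\Big(1-\frac1N\Big)\frac{m\,w_iw_j}{W(mW+2)}\qquad(i\ne j).
\]
As $T_t(x_ix_j)=0$ for $i\sim j$, letting $t\to\infty$ shows that the term $m_N$ is needed. For the term $N^{-2}$, consider the three site example. There $\Phi_NQ_2=Q_2$ and $\Phi_NQ_4=Q_4+N^{-2}Q_2$. By \eqref{exact}, Lemma \ref{lem:sf} and Proposition \ref{prop:three},
\[
\E_xQ_4(x^N(t))-T_tQ_4(x)=N^{-2}(e^{-4t}-e^{-2t})Q_2(x)+O\big(m_N+e^{-ct/m_N}\big),
\]
which is of order $N^{-2}$ for fixed $t>0$ when $m_N\ll N^{-2}$ and $Q_2(x)$ is bounded away from zero.

\subsection{Concentration and tightness}

By the symmetry of $p$ we have $\cL_N|x|^2=2\theta_NV(x)+O(1)$, uniformly on $E$. So for every bounded stopping time $\tau$,
\[
\E[\tau-\ell_N(\tau)]\le\frac1{\delta_N}\E\int_0^\tau V(x^N(u))\,du\le\kappa_N(1+\E\tau),\qquad\kappa_N=Cm_N/\delta_N\to0.
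\]
Take $\tau=\gamma_N(t)\wedge n$, for which $\ell_N(\tau)\le t$, and let $n\to\infty$. For large $N$ we obtain $\E\gamma_N(t)\le(t+\kappa_N)/(1-\kappa_N)$. Hence the nonnegative, nondecreasing process $\gamma_N(t)-t$ tends to zero in $L^1$.

Let $f$ be a polynomial and $H=Pf$. Since $L_NH=LH$, Lemma \ref{lem:int} shows that
\[
Z^N(s)=\Phi_NH(x^N(s))-\int_0^s\Phi_NLH(x^N(u))\,du
\]
is a martingale, bounded by $C(1+s)$. As $\E\gamma_N(t)<\infty$, the process $Z^N(\gamma_N(t))$ is a martingale as well. The continuous function $H-f$ vanishes on $\cA_1$, so it tends to zero uniformly on $E\cap\{V\le\delta_N\}$, where $y^N$ lives. Therefore
\begin{equation}\label{mp}
Z^N(\gamma_N(t))=f(y^N(t))-\int_0^tLH(y^N(u))\,du+R^N(t),
\end{equation}
with $\sup_{t\le T}|R^N(t)|\le o(1)+C(\gamma_N(T)-T)\to0$ in $L^1$.

We use the following criterion \cite[Theorems 3.9.1, 3.9.4 and Remark 3.9.5]{ek}. Processes $y^N$ in a compact space are tight if, for each $f$ in a dense algebra, $f(y^N)$ is the sum of a martingale, the time integral of a uniformly bounded adapted process, and an error whose supremum on each $[0,T]$ tends to zero in $L^1$. By \eqref{mp} this applies. Every limit point lives on $\cA_1$ and, again by \eqref{mp}, solves the martingale problem for $A$ on polynomials. Its initial law is $\E[\nu_{x^0}]$, because
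\[
\E f(y^N(0))=\E Z^N(0)+o(1)\to\E Pf(x^0).
\]
The martingale problem for a core of a Feller generator has a unique solution \cite[Theorem 4.4.1]{ek}. This proves item 3.

For the convergence in $L^1$, choose $\delta_N=\sqrt{m_N}$. By Skorokhod representation we may assume that, almost surely, $y^N\to x$ in $D([0,\infty),E)$ and $\ell_N(s)\to s$ locally uniformly. Then $y^N(\ell_N(s))\to x(s)$ at all continuity points of $x$. Since $x^N(s)=y^N(\ell_N(s))$ outside a subset of $[0,T]$ of measure $T-\ell_N(T)$, item 2 follows by dominated convergence.

\subsection{Formation of a single condensate}

For $x\in\cA_1$ and $g$ on $\Omega_k$ we have $k!\,T_t\hat g(x)=\E g(\xi(t))$, where $\xi(t)$ is the reduced chain started from the multinomial law with parameters $(k,x)$.

If $g$ is the indicator that $k$ distinct sites are occupied, then $\hat g$ is the $k$-th elementary symmetric polynomial, and Lemma \ref{lem:chain} gives $T_t\hat g\le\hat g$ on $\cA_1$. So $\hat g(x(t))$ is a nonnegative right-continuous supermartingale, and it stays at zero once it is there. It vanishes exactly when there are fewer than $k$ condensates. Hence their number never increases, and $\cC$ is absorbing.

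If $g$ is the indicator that one site is occupied, then $k!\,\hat g=\sum_ix_i^k$. The uniformity in $k$ in Lemma \ref{lem:chain} gives
\[
\Pr(x(t)\in\cC)=\lim_{k\to\infty}\E\sum_ix_i(t)^k\ge1-Ce^{-ct}.
\]
Finally $T_t=e^{tL}$ on linear functions, which identifies the motion on $\cC$. This completes the proof of Theorem \ref{thm:conv}.

\section{Computation of the generator}\label{sec:A}

We now prove Theorem \ref{thm:gen}. Let $x\in\cA$, let $f$ be a polynomial and $H=Pf$. Since $H=f$ on $\cA$, we have $\partial_iH(x)=\partial_if(x)$ whenever $x_i>0$. Thus
\begin{equation}\label{LH}
LH(x)=\sum_{j\ \mathrm{active}}w_j\sum_{i\in I_j}p(i,j)x_i\big(\partial_jH(x)-\partial_if(x)\big),
\end{equation}
and we have to find $\partial_jH(x)$. We fix an active $j$ and drop it from $I_j,z_j,r_j,\mu_{j,h},\Lambda_j$. We write $p_i=p(i,j)$ and
\[
W(s)=z+h-\sum_{i\in I}Y_i(s).
\]

\subsection{Reduction to a star}

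\begin{lemma}\label{lem:star}
For every polynomial $f$,
\[
Pf(x+he_j)=\int f\,d\mu_h+\frac h{z+h}f(M_jx+he_j).
\]
\end{lemma}

\begin{proof}
Consider the configurations $y$ that agree with $x$ outside $I\cup\{j\}$ and have $y_j=z+h-\sum_{i\in I}y_i$. Let $H^*$ be the restriction of $H$ to these, as a polynomial in $(y_i)_{i\in I}$. Only the edges between $I$ and $j$ can have two occupied ends, so
\[
0=L'H(y)=y_j\sum_{i\in I}p_iy_i\partial_i^2H^*.
\]
Hence $H^*(Y(s\wedge\sigma_h))$ is a bounded martingale. On $\{\sigma_h=\infty\}$ all $Y_i$, $i\in I$, are eventually absorbed at $0$, and the final configuration is $M_jx+he_j$. This event has probability $h/(z+h)$, because $W(s\wedge\sigma_h)$ is a bounded martingale started from $h$. In both cases the final configuration lies in $\cA$, where $H=f$.
\end{proof}

\subsection{Absence of a diffusive part}

\begin{lemma}\label{lem:small}
For all $h,\delta>0$ we have $\int(|y-x|^2\wedge\delta^2)\,\mu_h(dy)\le|I|^{1/2}h\delta$.
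\end{lemma}

\begin{proof}
Let $\tau$ be the minimum of $\sigma_h$ and the first time at which $|Y-x|=\delta$. Up to time $\tau$ we have $0\le W\le h+|I|^{1/2}\delta$. By independence, $\langle W\rangle=\sum_{i\in I}\langle Y_i\rangle$. Therefore, with limits taken if $\tau=\infty$,
\[
\E|Y(\tau)-x|^2=\E W(\tau)^2-h^2\le\big(h+|I|^{1/2}\delta\big)\E W(\tau)-h^2=|I|^{1/2}h\delta.
\]
On $\{\sigma_h<\infty\}$ we have $|Y(\sigma_h)-x|^2\wedge\delta^2\le|Y(\tau)-x|^2$.
\end{proof}

Apply Lemma \ref{lem:star} to the polynomial $y\mapsto|y-x|^2q(y)$, with $q$ any polynomial. Its image under $P$ is a polynomial that vanishes at $x$. Hence $h^{-1}\int|y-x|^2q\,d\mu_h$ converges as $h\searrow0$. For $h\le1$ the measures $h^{-1}|y-x|^2\mu_h$ live on a fixed compact subset of $\cA$, so they converge weakly to a finite measure $\kappa$. By Lemma \ref{lem:small},
\[
\int\Big(1\wedge\frac{\delta^2}{|y-x|^2}\Big)\kappa(dy)\le|I|^{1/2}\delta.
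\]
Letting $\delta\searrow0$ shows that $\kappa(\{x\})=0$. The measure $\Lambda=|y-x|^{-2}\kappa$ is then the limit asserted in item 1, and it satisfies \eqref{small}.

Now put $R(y)=f(y)-f(x)-\nabla f(x)\cdot(y-x)$. The function $R(y)/|y-x|^2$ is locally bounded and continuous away from $x$, and $\kappa$ has no atom at $x$. So $h^{-1}\int R\,d\mu_h\to\int R\,d\Lambda$. Since $P$ fixes affine functions, Lemma \ref{lem:star} applied to $R$ gives
\[
\partial_jH(x)-\partial_jf(x)=\partial_j(PR)(x)=\frac1zR(M_jx)+\int R\,d\Lambda.
\]
We insert this in \eqref{LH} and use $\sum_{i\in I}p_ix_i=rz$. The first order terms add up to
\[
\sum_{i\in I}(p_i-r)x_i(\partial_j-\partial_i)f(x)=\sum_{i\in I}(r-p_i)x_i\partial_if(x),
\]
and we obtain \eqref{gen}.

\subsection{The intensity of small jumps}

If $I=\{i\}$ then $\mu_h$ is carried by $x+he_i$, so $\Lambda=0$. Let $|I|\ge2$. The upper bound in item 2 follows from \eqref{small}.

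For the lower bound let $h<\delta<z$. The martingale $W$ reaches $\delta$ before $0$ with probability $h/\delta$. By the strong Markov property it suffices to show that, for small $\delta$,
\[
\Pr_y\big(\sigma_h<\infty,\ |Y(\sigma_h)-x|\ge\delta\big)\ge c,
\]
uniformly in $h<\delta$ and in starting points $y$ with $\sum_{i\in I}y_i=z+h-\delta$. Indeed, this gives $\Lambda(|y-x|\ge\delta)\ge c/\delta$ by the portmanteau theorem.

Suppose instead that these probabilities tend to zero along $\delta_n\to0$, $h_n<\delta_n$ and $y^n\to y$. The processes $\delta_n^{-1}(Y(\delta_n^2\,\cdot)-y^n)$ converge to a Brownian motion $B$ in $\R^I$ with independent coordinates of variances $2p_iy_i$. Since $\sum_{i\in I}y_i=z>0$, the sum $\sum_iB_i$ reaches $1$ and crosses it immediately. So $\delta_n^{-1}(Y(\sigma_{h_n})-y^n)$ converges in law to the position $Z$ of $B$ at that time. If $y\ne x$, the probabilities in question tend to one. If $y=x$, then $B$ is nondegenerate in dimension at least two, so $Z$ has unbounded support and $\sup_a\Pr(|Z-a|\le1)<1$. In both cases we have a contradiction.

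\subsection{Equal rates}

Let $p_i=r$ for all $i\in I$, so that the drift in \eqref{gen} vanishes. Run $Y$ with the clock $r\int ds/\sum_{i\in I}Y_i(s)$. By \eqref{polar}, the logarithm of its total mass on $I$ becomes a Brownian motion with generator $\partial_v^2-\partial_v$, and the proportions become an independent Wright-Fisher diffusion. This Brownian motion first increases by $a=\log(1+h/z)$ at a time with defective density
\[
\frac a{2\sqrt\pi\,t^{3/2}}\,e^{-(a+t)^2/4t}\le a\rho(t).
\]
Let $U$ be the diffusion with generator $\Delta_I$ started from $x$. Then $\mu_h$ is the mixture, with this density, of the laws of $U(t)$ with the coordinates in $I$ multiplied by $1+h/z$. We have $a/h\to1/z$ and $\E|U(t)-x|^2\le Ct$. So dominated convergence gives, away from $x$,
\[
z\Lambda=\int_0^\infty\Pr(U(t)\in\cdot\,)\,\rho(t)\,dt.
\]
As $U$ is a martingale, $\E R(U(t))=e^{t\Delta_I}f(x)-f(x)$, and \eqref{sqrt} follows. The square root notation is justified by the identity
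\[
\int_0^\infty(1-e^{-\lambda t})\rho(t)\,dt=\sqrt{\lambda+\tfrac14}-\tfrac12.
\]
This completes the proof of Theorem \ref{thm:gen}.

\section{Infinite graphs}\label{sec:inf}

Let $D$ bound the degrees, and let $\lambda=\sup_i\sum_jp(i,j)w_j$. Write $q_t^N(\zeta,\xi)$ for the transition probabilities of $\cF+\theta_N\cI$ on $\Omega_k$. The difficulty is that the fast dynamics might collect mass from far away. The next lemma excludes this, uniformly in $\theta_N$.

\subsection{A uniform moment bound}

\begin{lemma}\label{lem:col}
For $t>0$ and $\xi\in\Omega_k$, the functions $q^N_t(\cdot,\xi)$ converge in $\ell^1(\Omega_k)$ to a limit $q_t(\cdot,\xi)$, which is zero unless $\xi\in\cA$. For all $N$ and $t\ge0$,
\[
\sum_\zeta q_t^N(\zeta,\xi)\le C_t^k,\qquad C_t=2^{D+2}\exp\big(2^{D+1}\lambda t\big).
\]
\end{lemma}

\begin{proof}
Construct the free jumps by thinning a Poisson process of rate $\lambda k$. Suppose that it has $n$ points in $[0,t]$ and that the final state is $\xi$. Inclusion jumps land on occupied sites, so the set $G$ of all sites visited up to time $t$ has at most $k+n$ elements. Each particle follows a path in $G$, so every connected component of $G$ meets the support of $\xi$.

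Such a set can be recovered by exploring outwards from the support of $\xi$, asking of at most $D(k+n)$ sites whether they belong to it. Hence there are at most $2^{D(k+n)}$ such sets. Each carries at most $2^{2k+n}$ configurations of $k$ particles. So the initial state lies in a set $\Gamma_n(\xi)$, independent of $N$, with at most $2^{(D+2)k+(D+1)n}$ elements. Thus
\begin{equation}\label{dom}
q_t^N(\zeta,\xi)\le\sum_{n\ge0}e^{-\lambda kt}\frac{(\lambda kt)^n}{n!}\,\one\{\zeta\in\Gamma_n(\xi)\},
\end{equation}
and summing over $\zeta$ gives the bound.

Let $S'$ be a finite connected set containing the $n$-neighbourhood of the support of $\zeta$. The processes on $S$ and $S'$ started from $\zeta$ can be coupled up to the $(n+1)$-th Poisson point. On $S'$, Lemma \ref{lem:sf} shows that the transition probabilities converge to those of the reduced chain, preceded by absorption. Letting $n\to\infty$ gives pointwise convergence on $S$, and \eqref{dom} gives convergence in $\ell^1$.
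\end{proof}

\subsection{Proof of Theorem \ref{thm:inf}}

Let $\cB_k$ be the Banach space of series $\hat g$ of degree at most $k$ with $\|\hat g\|_1=\sum_\xi|g(\xi)|<\infty$. Multiplication is continuous from $\cB_k\times\cB_l$ to $\cB_{k+l}$, and $\Phi_N^{\pm1}\to\mathrm{Id}$ in operator norm. By Lemma \ref{lem:col} the operators $T^N_t=\Phi_Ne^{tL_N}\Phi_N^{-1}$ are bounded on $\cB_k$, uniformly in $N$. For $t>0$ they converge strongly to the operator $T_t$ that acts on coefficients by $q_t$.

Formula \eqref{exact} remains true for $f\in\cB_k$ and finite configurations. Indeed, the identity between generators is local, and for a fixed number of particles all generators are bounded. By \eqref{mom} we have $\E|F(x^N(0))|\le K^k\|F\|_1$ for $F\in\cB_k$, and hence $\E F(x^N(0))\to\E F(x^0)$. For monomials $f_1,\dots,f_n$ and $0<t_1<\dots<t_n$, the Markov property now gives
\begin{equation}\label{joint}
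\E\prod_{a=1}^nf_a(x^N(t_a))\longrightarrow
\E\Big[T_{t_1}\big(f_1\,T_{t_2-t_1}(f_2\cdots T_{t_n-t_{n-1}}f_n)\big)(x^0)\Big].
\end{equation}
By Lemma \ref{lem:col}, the limit of $\E[x^N(t)^\xi]$ is at most $(KC_t)^k\xi!$ for $\xi\in\Omega_k$. So the limiting moments determine a law, under which each coordinate has an exponential moment. Thus the finite-dimensional distributions converge to those of a process $x(t)$, determined by the law of $x^0$. It lives on $\cA$ because $T_t(x_ix_j)=0$ for $i\sim j$.

By \eqref{joint} and continuity on $\cB_k$,
\[
\E[Z\,f(x(s+t))]=\E[Z\,T_tf(x(s))]
\]
for polynomials $f$ in finitely many coordinates and polynomials $Z$ in the coordinates at times in $(0,s]$. The exponential moments make such $Z$ dense in $L^2$ of the past. Hence the conditional moments of $x(s+t)$ given the past are $T_tf(x(s))$. The conditional law almost surely has exponential moments too, so it is determined by these. This proves the Markov property.

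Finally, let $f$ be a polynomial in finitely many coordinates, and define $Pf$ through $\cH$ as in \eqref{fast}. The case $n=0$ of the counting argument shows that $Pf$ again involves finitely many coordinates. So $Pf$ and $LPf$ can be computed on a large finite subgraph, and $LPf=Af$ on $\cA$ by Theorem \ref{thm:gen}. Passing to the limit in $e^{tL_N}Pf=Pf+\int_0^te^{uL_N}LPf\,du$, and using $T_tP=T_t$, we get
\[
T_tf=Pf+\int_0^tT_uLPf\,du.
\]
With $f=x_i$ and $f=x_i^2$, this shows that each coordinate is continuous in $L^2$, so we may take a measurable version. For general $f$ it is the martingale property. \qed

\subsection{Proof of Corollary \ref{cor}}

Clearly $\E[x_0(t)]=1$. By \eqref{joint} and translation invariance,
\[
\E[x_0(t)^2]=\sum_{a,b}q_t(e_a+e_b,2e_0)=\sum_b\sum_lq_t(e_0+e_b,2e_l).
\]
In the reduced chain two particles move independently until they are within distance one. They then merge and stay together. Their difference is a simple random walk with rate $2$ per edge. So the last sum is the expected number of sites within distance one of the range of this walk up to time $t$. It lies between the expected size of the range and $2d+1$ times that size. The expected range has the stated order in each dimension, see \cite{de} for $d\ge2$. \qed

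\end{document}
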